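# UNIQUE SOLVABILITY OF THE POINCARÉ PROBLEM FOR VECTOR FIELDS OF MIXED TYPE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $\mathcal L$ a second order elliptic operator in $\Omega$, and $\ell$ a vector field on $\partial\Omega$. The oblique derivative problem asks for a function $u$ with prescribed $\mathcal Lu$ and $\partial u/\partial\ell$. It is an elliptic boundary value problem when $\ell$ is transversal to the boundary. The theory of tides led Poincaré [14] to fields which touch the boundary, and for $n\ge3$ ellipticity is then lost.

Write $\ell=\tau+\gamma\nu$, with $\tau$ tangential and $\nu$ the inner normal, and follow $\gamma$ along the trajectories of $\tau$. Three kinds of contact are classical.

- At a *neutral* contact $\gamma$ keeps its sign, and only regularity is lost.
- At an *emergent* contact $\gamma$ passes from $+$ to $-$. The kernel becomes infinite dimensional, and the values of $u$ must be prescribed there.
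- At a *submergent* contact $\gamma$ passes from $-$ to $+$. The cokernel becomes infinite dimensional, and $u$ must be allowed to jump.

The neutral case is well understood. We refer to Winzell [20] and Guan–Sawyer [5], to Palagachev [12] for Sobolev estimates with rough coefficients, and to Softova [16] for parabolic operators. Neutral tangency is unstable, however, since arbitrarily small perturbations create sign changes.

For fields which change sign, the well-posedness theorems known to us require the change to occur on manifolds in a prescribed position relative to $\ell$. Hörmander [6], Egorov–Kondrat'ev [4] and Melin–Sjöstrand [10] treat a hypersurface of $\partial\Omega$ transversal to $\ell$; see also [21]. Malyutov [8] (for $n=3$) and Maz'ya [9] allow $\ell$ to touch this hypersurface along a chain of submanifolds, as generic fields do. Lerner [7] proved local solvability under condition $(\Psi)$, which excludes one of the two kinds of sign change. The books [13], [15] survey the subject, and the absence of a unified approach is pointed out in [16].

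In this paper we give such an approach. We prove that the Poincaré problem is well posed in the class of bounded functions for every Lipschitz field satisfying two conditions: no trajectory is trapped in the set of tangency, and the average number of sign changes along trajectories is finite. The set of tangency need not be a manifold or a null set, and the three types of contact may accumulate on one another. All smooth fields of finite type are covered. We also solve the corresponding parabolic problem. Unlike [12] and [16], we assume smooth coefficients, and in the parabolic case the operator and the field do not depend on time.

The proof uses no normal forms. We regularize the normal derivative and keep the transport along $\tau$ exact. Uniform bounds come from a discontinuous barrier. It exists because, although the two signs of $\gamma$ may be interlaced arbitrarily, they interact only at a bounded rate. Uniqueness follows by duality from a trace lemma which needs no regularity of the contact sets. The probabilistic picture behind the barrier is that of [8]. The multiplier $\operatorname{sgn}\gamma$ in the energy estimate goes back to Nirenberg–Treves [11] and is used in [7]. Mollification and truncation are used in the spirit of DiPerna–Lions [3].

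## 2. Statement of the problem and main results

Let $n\ge2$, $M=\partial\Omega$ and
$$\mathcal Lu=-a^{ij}(x)D_{ij}u+b^i(x)D_iu+c(x)u .$$
We make the following assumptions.

**(i)** The boundary $M$ is $C^\infty$, the coefficients belong to $C^\infty(\overline\Omega)$, the matrix $(a^{ij})$ is symmetric and positive definite, and $c\ge0$. The inner unit normal $\nu$ and the surface measure $dS$ refer to the metric $(a^{ij})^{-1}$.

**(ii)** The field $\ell=\tau+\gamma\nu$ is Lipschitz continuous, with $\tau$ tangent to $M$. We write $\Phi_s$ for the flow of $\tau$ and $E=\{\gamma=0\}$ for the set of tangency.

**(iii)** No half-trajectory $\{\Phi_sx:s\ge0\}$ is contained in $E$.

**(iv)** The number $N(x)$ of sign changes of $s\mapsto\gamma(\Phi_sx)$ on $[0,1]$ satisfies $\int_MN\,dS<\infty$.

Condition (iii) is the usual non-trapping condition. If $\ell$ is smooth and of finite type, that is, at each point of $E$ some $\tau^k\gamma$ is nonzero, then (iii) and (iv) hold by Rolle's theorem and compactness. This includes generic fields, and real analytic data satisfying (iii). Moreover, for *every* Lipschitz field, $\ell+\kappa\nu$ satisfies (iv) for almost all $\kappa\in\mathbb R$. Indeed, by the area formula, the integral over $\kappa$ of the corresponding $N(x)$ is at most $\int_0^1|\partial_s\gamma(\Phi_sx)|\,ds$.

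By (iv), almost every trajectory has locally finitely many sign changes, and we discard the others. Put $\theta(x)=\pm1$ if, for some $s_1\ge0$,
$$\pm\gamma(\Phi_sx)\ge0\quad\text{on }[0,s_1],\qquad \gamma(\Phi_{s_1}x)\ne0 .$$
By (iii) exactly one sign applies. Thus $\theta\gamma=|\gamma|$, and $\theta$ is piecewise constant along trajectories. We call its maximal arcs of constancy *runs*. The *emergent set* $\Gamma$ consists of the points where $\theta$ jumps from $+1$ to $-1$. The *submergent set* $\Sigma$ consists of those where it jumps from $-1$ to $+1$. Both are Borel subsets of $E$.

Near $E$ we have $\tau\ne0$. Hence there are bi-Lipschitz flow boxes $(s,y)$ in which $\tau=\partial_s$ and $dS=j(s,y)\,ds\,dy$, with $j$ Lipschitz in $s$ and bounded above and below. The *flux measure* on $\Gamma\cup\Sigma$ is
$$\omega(A)=\int\sum_{s:\,(s,y)\in A}j(s,y)\,dy .$$
It does not depend on the box, and it is finite by (iv). Its restrictions are denoted by $\omega_\Gamma$ and $\omega_\Sigma$. On a hypersurface transversal to $\tau$ it is equivalent to surface measure.

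For an example, let $\gamma=s^2-a(y)$ in a flow box, where $a\ge0$ is smooth and vanishes exactly on a Cantor set of positive measure. Then $\Gamma$ and $\Sigma$ have infinitely many components, and their closures meet in a set of positive $(n-2)$-dimensional measure.

Given $f\in L^\infty(\Omega)$, $\varphi\in L^\infty(M)$ and $g\in L^\infty(\omega_\Gamma)$, we consider the problem
$$
\begin{cases}
\mathcal Lu=f&\text{in }\Omega,\\
\partial u/\partial\ell=\varphi+\rho\,\omega_\Sigma&\text{on }M,\\
u=g&\text{on }\Gamma .
\end{cases}\tag{2.1}
$$
The function $\rho$ is unknown and represents the jump of $u$ across $\Sigma$. A *solution* is a pair $(u,\rho)\in L^\infty(\Omega)\times L^\infty(\omega_\Sigma)$ such that $\mathcal Lu=f$ in distributions (hence $u\in C^1(\Omega)$) and, as $\varepsilon\downarrow0$,
$$
\ell(x)\cdot Du(x+\varepsilon\nu(x))\to\varphi+\rho\,\omega_\Sigma\ \text{ in }\mathcal D'(M),\qquad
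u(x+\varepsilon\nu(x))\to g\ \text{ in }L^1(\omega_\Gamma).
$$

**Theorem 1** (A priori estimate). *Assume (i)–(iv), and let $c\not\equiv0$ or $\omega(\Gamma)>0$. Every solution of (2.1) satisfies*
$$\|u\|_\infty+\|\rho\|_\infty\le C\big(\|f\|_\infty+\|\varphi\|_\infty+\|g\|_\infty\big),\tag{2.2}$$
*with $C=C(\Omega,\mathcal L,\ell)$. If $f\ge0$, $\theta\varphi\le0$ and $g\ge0$, then $u\ge0$.*

**Theorem 2** (Unique solvability). *Assume (i)–(iv). If $c\not\equiv0$ or $\omega(\Gamma)>0$, then (2.1) has exactly one solution for all bounded $f,\varphi,g$. In the remaining case the data must satisfy exactly one linear condition, and $u$ is unique up to an additive constant.*

The condition $\omega(\Gamma)>0$ means simply that $\gamma$ passes from $+$ to $-$ along some trajectory. If $\gamma$ never passes from $-$ to $+$, then $\Sigma$ is empty and $\partial u/\partial\ell=\varphi$ holds on all of $M$.

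Now let $Q=\Omega\times(0,T)$ and consider
$$
\begin{cases}
u_t+\mathcal Lu=f\ \text{ in }Q,\qquad u(\cdot,0)=\psi\ \text{ in }\Omega,\\
\partial u/\partial\ell=\varphi+\rho\,\omega_\Sigma\ \text{ on }M\times(0,T),\qquad u=g\ \text{ on }\Gamma\times(0,T).
\end{cases}\tag{2.3}
$$
Write $v_\eta=\int_0^Tv\,\eta(t)\,dt$. A bounded pair $(u,\rho)$ *solves* (2.3) if, for every $\eta\in C^1[0,T]$ with $\eta(T)=0$, the pair $(u_\eta,\rho_\eta)$ solves (2.1) with data $f_\eta+\eta(0)\psi+u_{\eta'}$, $\varphi_\eta$, $g_\eta$.

**Theorem 3** (Parabolic problem). *Assume (i)–(iv). For all bounded measurable $f,\psi,\varphi,g$, problem (2.3) has exactly one solution. It satisfies (2.2) with $\|\psi\|_\infty$ added on the right and with $C$ depending also on $T$.*

At isolated emergent contacts the Dirichlet condition holds classically, whatever happens on neighbouring trajectories.

**Corollary 4.** *Let $u$ solve (2.1). Suppose that $s\,\gamma(\Phi_sx_0)<0$ for all small $s\ne0$, and that $g$ has the essential limit $g_0$ at $x_0$. Then $u(x)\to g_0$ as $x\to x_0$.*

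## 3. Auxiliary results

Norms and the pairing $\langle\cdot,\cdot\rangle$ on $M$ refer to $dS$, and $\|e\|$ is the total variation of a measure $e$. Let $\mathbf 1_\pm$ be the indicator of $\{\theta=\pm1\}$. The functions $\gamma^\pm=\mathbf 1_\pm\gamma$ are Lipschitz.

Call $v$ *piecewise absolutely continuous* if, on almost every trajectory, its restriction to each run is locally absolutely continuous up to the endpoints. We write $v'$ for its derivative along $\tau$. We write $v_\pm$ for its limits at points of $\Gamma\cup\Sigma$ from the run on which $\theta=\pm1$. If $v,v'\in L^1(M)$ and $v_\pm\in L^1(\omega)$, integration by parts along trajectories gives
$$\tau(\mathbf 1_\pm v)=\mathbf 1_\pm v'\pm v_\pm(\omega_\Sigma-\omega_\Gamma)\quad\text{in }\mathcal D'(M).\tag{3.1}$$

For $x\in\Gamma\cup\Sigma$, let $I(x)\subset(-1,1)$ be the parameter interval of the two runs adjacent to $x$, cut off at $|s|=1$. Each run is adjacent to at most two points, so
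$$\int\!\!\int_{I(x)}|v(\Phi_sx)|\,ds\,d\omega(x)\le C\|v\|_1 .\tag{3.2}$$

Suppose $z\ge0$, $z,z'\in L^1$ and $z_\pm=0$ on $\Gamma$. Integrating $((1-|s|)z)'$ over each half of $I(x)$ and using (3.2) shows that $z_\pm\in L^1(\omega_\Sigma)$. Then (3.1) gives
$$\int_M\theta z'\,dS=-\int_\Sigma(z_++z_-)\,d\omega-\int_M\theta z\operatorname{div}\tau\,dS\le C\|z\|_1 .\tag{3.3}$$

Let $\mathcal Hh$ be the solution of $\mathcal Lu=0$ with boundary value $h$. Put
$$\Lambda h=-\partial_\nu\mathcal Hh,\qquad J_\varepsilon h(x)=\mathcal Hh(x+\varepsilon\nu(x)),\qquad \Lambda_0=(1-\Delta_M)^{1/2}.$$
Let $\Psi^m$ denote the pseudodifferential operators on $M$ with symbols in $S^m_{1,0}$. We use three published results.

**(A)** $\Lambda-\Lambda_0\in\Psi^0$, and the family $J_\varepsilon$ is bounded in $\Psi^0$ [18, Ch. 7].

**(B)** The map $p\mapsto p(\Lambda_0)$ is continuous from $S^1_{1,0}(\mathbb R)$ to $\Psi^1$ [17, Ch. XII].

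**(C)** If $B\in\Psi^1$ and $a$ is Lipschitz, then $[B,a]$ is bounded on $L^2$. Its norm is controlled by $\|a\|_{\rm Lip}$ and finitely many seminorms of $B$ (Calderón [1], Coifman–Meyer [2]).

A dyadic decomposition of $\Lambda\in\Psi^1$ also gives
$$\|\Lambda v\|_\infty\le C\big(r^{-1}\|v\|_\infty+r\|v\|_{C^2}\big),\qquad 0<r\le1.\tag{3.4}$$

**Lemma 5.** *If $a\ge0$ is Lipschitz, then $\langle a\Lambda v,v\rangle\ge-C\|v\|_2^2$ for all $v\in H^1(M)$.*

*Proof.* By (A) we may replace $\Lambda$ by $\Lambda_0$. Consider the analytic family $B(\zeta)=\Lambda_0^\zeta a\Lambda_0^{1-\zeta}-a\Lambda_0$. For real $\xi$,
$$B(i\xi)=\Lambda_0^{i\xi}[a,\Lambda_0^{1-i\xi}]+[\Lambda_0,a],\qquad B(1+i\xi)=[\Lambda_0^{1+i\xi},a]\Lambda_0^{-i\xi}.$$
By (B) and (C), these operators are bounded on $L^2$, with norms of polynomial growth in $\xi$. The three lines theorem, applied to $e^{\zeta^2}B(\zeta)$ between smooth functions, shows that $B(1/2)$ is bounded. Since $\langle a\Lambda_0^{1/2}v,\Lambda_0^{1/2}v\rangle\ge0$, the claim follows. $\square$

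By a *mollifier* we mean a bounded family in $\Psi^0$ with smooth nonnegative kernels which tends to the identity strongly on $L^2$. It then converges to the identity in $C^\infty$ on smooth functions. The Poisson family $J_\varepsilon$ and its adjoint $J_\varepsilon^*$ are mollifiers.

**Lemma 6.** *Let $K_\varepsilon$ be a mollifier, $a$ a Lipschitz function, $B\in\Psi^1$ and $v\in L^2$. Then $K_\varepsilon(aBv)-aBK_\varepsilon v\to0$ in $L^2$.*

*Proof.* This is clear for smooth $v$. The operators
$$[K_\varepsilon,aB]=[K_\varepsilon B,a]-K_\varepsilon[B,a]+a[K_\varepsilon,B]$$
are uniformly bounded on $L^2$ by (C), so the general case follows by density. $\square$

The lemma applies to $\gamma^\pm\Lambda$, to $\tau$, and hence to the boundary operator
$$P=\tau-\gamma\Lambda .$$

For small $\delta>0$ put
$$R_\delta=(1+\delta\Lambda)^{-1},\qquad \Lambda_\delta=\Lambda R_\delta=\delta^{-1}(1-R_\delta).$$
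The operator $R_\delta$ solves a Robin problem and maps $L^\infty$ into $C(M)$. By the maximum principle it preserves positivity and satisfies $R_\delta1\le1$. By Lemma 5, $R_\delta$ and $R_\delta^*$ are uniformly bounded on $L^2$, and they tend to the identity strongly.

**Lemma 7.** *Uniformly in $\delta$:*

*(a) $\langle|\gamma|\Lambda_\delta v,v\rangle\ge-C\|v\|_2^2$ for $v\in L^2$.*

*(b) If $0\le v\le1$ and $v=0$ in the ball $B_r(x)$, then $\delta^{-1}R_\delta v(x)\le C/r$. In particular,*
$$|\gamma|\,\delta^{-1}R_\delta\mathbf 1_\mp\le C\quad\text{on }\{\theta=\pm1\}.\tag{3.5}$$

*Proof.* For (a), let $k=R_\delta v$. Then $v=k+\delta\Lambda k$, so
$$\langle|\gamma|\Lambda_\delta v,v\rangle=\langle|\gamma|\Lambda k,k\rangle+\delta\langle|\gamma|\Lambda k,\Lambda k\rangle\ge-C\|k\|_2^2 .$$

For (b), choose a smooth $\chi$ with $v\le\chi\le1$, $\chi(x)=0$ and $\|\chi\|_{C^2}\le Cr^{-2}$. By (3.4),
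$$\delta^{-1}R_\delta v(x)\le\delta^{-1}R_\delta\chi(x)=-R_\delta\Lambda\chi(x)\le C/r .$$
Finally, if $\theta(x)=\pm1$, then $\mathbf 1_\mp$ vanishes in the ball of radius $|\gamma(x)|/C$ about $x$. This gives (3.5). $\square$

## 4. Regularized problem

For $\lambda>0$ we seek a piecewise absolutely continuous $v$ such that
$$\theta v'-|\gamma|\Lambda_\delta v-\lambda v=-F,\qquad v_\pm=g\ \text{ on }\Gamma.\tag{4.1}$$

**Lemma 8.** *(a) For bounded $F$ and $g$, problem (4.1) has a unique bounded solution. If $z$ is bounded and piecewise absolutely continuous, and*
$$\theta z'-|\gamma|\Lambda_\delta z-\lambda z\le0,\qquad z_\pm\ge0\ \text{ on }\Gamma,$$
*then $z\ge0$.*

*(b) Let $c\not\equiv0$. There are $c_1>0$ and a piecewise absolutely continuous function $w$ with $1/2\le w\le1$ such that, for all small $\delta$,*
$$\theta w'-|\gamma|\Lambda_\delta w\le-c_1 .\tag{4.2}$$

*Proof.* (a) Let $X_s=\Phi_{\theta(x)s}x$, and let $t(x)\le\infty$ be the time at which this path reaches $\Gamma$. Put $k(s)=\int_0^s\big(\lambda+\delta^{-1}|\gamma(X_\sigma)|\big)d\sigma$. For bounded $v$, problem (4.1) is equivalent to
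$$v(x)=\int_0^{t(x)}e^{-k(s)}\big(F+\delta^{-1}|\gamma|R_\delta v\big)(X_s)\,ds+e^{-k(t(x))}g(X_{t(x)}),$$
where the last term is absent if $t(x)=\infty$. The right-hand side is an order preserving contraction of $L^\infty$, with constant at most $\sup|\gamma|/(\lambda\delta+|\gamma|)<1$. The function $z$ satisfies this relation with "$\ge$" and $F=g=0$. Both assertions follow.

(b) By (iii) and compactness, there are $L,\kappa>0$ such that $\int_0^L|\gamma(\Phi_sx)|\,ds\ge\kappa$ for all $x$. The Lipschitz function
$$\phi_0(x)=\int_0^L(1-s/L)\,|\gamma(\Phi_sx)|\,ds$$
satisfies $\tau\phi_0\ge\kappa/L-|\gamma|$. Smoothing it and multiplying by a constant gives $\phi\in C^\infty(M)$ with $\tau\phi\ge1-C|\gamma|$. Put
$$p_\pm=e^{\pm A\phi},\qquad w=1-\mu p_\pm\ \text{ on }\{\theta=\pm1\},$$
with $A$ large and $\mu$ small, to be chosen.

Consider a point $x$ with $\theta(x)=1$; the other case is symmetric. We have $w\le1-\mu p_++\mu\mathbf 1_-p_+$ on $M$, with equality at $x$. Hence at $x$
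$$-\Lambda_\delta w\le-R_\delta\Lambda1+\mu R_\delta\Lambda p_++\mu\,\delta^{-1}R_\delta(\mathbf 1_-p_+).$$
Since $c\not\equiv0$, Hopf's lemma gives $\Lambda1\ge2c_0$ for some $c_0>0$. As $R_\delta1\ge1/2$ for small $\delta$, we get $R_\delta\Lambda1\ge c_0$.

In a ball about $x$ whose radius depends only on $A$, we have $p_+\le2p_+(x)$. Splitting $\mathbf 1_-p_+$ accordingly, Lemma 7(b) yields
$$\gamma\,\delta^{-1}R_\delta(\mathbf 1_-p_+)\le C_1p_++C_A\gamma\quad\text{at }x,$$
with $C_1$ independent of $A$. Also $w'\le-\mu Ap_++\mu C_A\gamma$. Altogether,
$$w'-\gamma\Lambda_\delta w\le-\mu(A-C_1)p_++\gamma\,(\mu C_A-c_0).$$
Take $A=C_1+1$ and then $\mu$ small. $\square$

Limits of solutions of (4.1) will satisfy a pair of equations of the form
$$\tau(\mathbf 1_\pm v)=\gamma^\pm\Lambda v+\mathbf 1_\pm H\pm v_\pm\,\omega_\Sigma\mp g\,\omega_\Gamma+e_\pm ,\tag{4.3}$$
where $H\in L^2$, $v_\pm\in L^\infty(\omega_\Sigma)$, and $e_\pm$ are finite measures. Indeed, suppose that $v_\delta$ equals $g$ on $\Gamma$ and satisfies
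$$\theta v_\delta'=|\gamma|\Lambda_\delta v_\delta+\theta H_\delta+e_\delta ,$$
with $v_\delta$, $H_\delta$, $e_\delta$ bounded in $L^\infty$, $L^2$, $L^1$ respectively. Multiply by $\theta\mathbf 1_\pm$ and use (3.1). Then pass to weak limits of $v_\delta$, $(v_\delta)_\pm$, $H_\delta$ and $\theta\mathbf 1_\pm e_\delta$ along a subsequence. For smooth $\chi$ we have $\gamma^\pm\chi\in H^1$, so
$$\langle\gamma^\pm\Lambda_\delta v_\delta,\chi\rangle=\langle v_\delta,R_\delta^*\Lambda^*(\gamma^\pm\chi)\rangle\to\langle\gamma^\pm\Lambda v,\chi\rangle .$$
This gives (4.3), with $\|e_+\|+\|e_-\|\le\limsup\|e_\delta\|_1$.

The next lemma will supply test functions for the duality argument. We cannot expect the adjoint solutions to be bounded, so we truncate them.

**Lemma 9.** *Let $\mathcal K$ be a bounded operator on $L^2$. There is $\lambda_0$ with the following property. For $\lambda\ge\lambda_0$ and $F\in L^2$, there exist $v\in L^2$ and bounded functions $v^K$, $K=1,2,\dots$, such that:*

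- *each $v^K$ satisfies (4.3) with $g=0$, $H=\theta(\lambda v+\mathcal Kv-F)$ and measures $e_\pm^K$;*
- *$v^K\to v$ weakly in $L^2$ and $\|e^K_\pm\|\to0$ as $K\to\infty$.*

*Proof.* Consider the equation
$$\theta v_\delta'=|\gamma|\Lambda_\delta v_\delta+\widetilde H_\delta,\qquad \widetilde H_\delta=\lambda v_\delta+\mathcal Kv_\delta-F,$$
in the space of piecewise absolutely continuous functions which vanish on $\Gamma$ and belong to $L^2$ together with their derivative. Apply (3.3) to $z=v_\delta^2$ and use Lemma 7(a). This gives
$$(\lambda-C)\|v_\delta\|_2\le\|F\|_2 ,$$
with $C$ independent of $\delta$. Put $\lambda_0=C+1$.

The inverse of $v\mapsto\lambda v-\theta v'$ is given by integration along runs and has norm $O(1/\lambda)$ on $L^2$. So for fixed $\delta$ the equation is solvable when $\lambda$ is very large. By the method of continuity it is solvable for all $\lambda\ge\lambda_0$.

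Now let $z=\max(v_\delta-K,0)$. Since $R_\delta$ is positive and $R_\delta1\le1$, we have $\mathbf 1_{\{v_\delta>K\}}\Lambda_\delta v_\delta\ge\Lambda_\delta z$. Therefore
$$\theta z'=|\gamma|\Lambda_\delta z+\mathbf 1_{\{v_\delta>K\}}\widetilde H_\delta+D,\qquad D\ge0 .$$
Integrating over $M$ and using (3.3), we find
$$\|D\|_1\le\int_{\{v_\delta>K\}}\Big(C|v_\delta|+|v_\delta|\,\big|R_\delta^*\Lambda^*|\gamma|\big|+|\widetilde H_\delta|\Big)\,dS .$$
The domain of integration has measure at most $CK^{-2}$. The functions $v_\delta$ and $\widetilde H_\delta$ are bounded in $L^2$, and $R^*_\delta\Lambda^*|\gamma|$ converges in $L^2$ as $\delta\to0$. Hence the right-hand side tends to zero as $K\to\infty$, uniformly along a sequence $\delta\to0$. The same argument applies to $-v_\delta$.

Consequently the truncation $v_\delta^K=\max(-K,\min(v_\delta,K))$ satisfies
$$\theta(v_\delta^K)'=|\gamma|\Lambda_\delta v_\delta^K+\widetilde H_\delta+e_\delta^K,\qquad \sup_\delta\|e_\delta^K\|_1\to0\ \text{ as }K\to\infty .$$
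Let $\delta\to0$ along a diagonal subsequence, and call the weak limits $v$ and $v^K$. They satisfy (4.3) as stated. Finally, $\|v^K\|_2\le C$ and $\|v-v^K\|_1\le C/K$, so $v^K\to v$ weakly in $L^2$. $\square$

## 5. A priori estimates

We first show that (4.3) forces the Dirichlet condition.

**Lemma 10** (Traces). *Let $v\in L^\infty(M)$ satisfy (4.3) with $g\in L^\infty(\omega_\Gamma)$. Then for every mollifier $K_\varepsilon$,*
$$\limsup_{\varepsilon\to0}\int_\Gamma|K_\varepsilon v-g|\,d\omega\le C\big(\|e_+\|+\|e_-\|\big),$$
*where $C$ depends only on the field and on $dS$.*

*Proof.* Let $Z_j$ be the set of $x\in\Gamma\cup\Sigma$ for which the arc $\{\Phi_sx:|s|\le1\}$ contains at most $j$ jumps of $\theta$. Its complement $Z_j^c$ in $\Gamma\cup\Sigma$ satisfies $\omega(Z_j^c)\to0$ as $j\to\infty$.

Fix $j$ and a rational $k$ with $|k|\le\|g\|_\infty$, and put $p=\mathbf 1_+(v-k)$. By (4.3) and (3.1),
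$$\tau p=\gamma^+\Lambda(v-k)+H_k+\sigma,\qquad H_k\in L^2,\qquad |\sigma|\le\beta\omega+e .$$
Here $\beta\ge0$ is bounded, vanishes off $Z_j$, and equals $|g-k|$ on $\Gamma\cap Z_j$. The measure
$$e=|e_+|+|e_-|+C'\,\omega|_{Z_j^c}$$
is independent of $k$, and $C'$ is independent of $j$.

Extend $\beta$ by zero to $M$, and set
$$q(x)=\sum_{0\le s<1}(1-s)\,\beta(\Phi_{-s}x).$$
The sum has at most $j$ nonzero terms. Hence $q$ and $q'$ are bounded, and $\tau q=q'+\beta\omega$. Lemma 6 now gives
$$
\begin{aligned}
\tau K_\varepsilon p&=\gamma^+\Lambda K_\varepsilon(v-k)+H_k+K_\varepsilon\sigma+o(1),\\
K_\varepsilon(\beta\omega)&=\tau K_\varepsilon q-q'+o(1),
\end{aligned}\tag{5.1}
$$
with errors tending to zero in $L^2$.

Take any sequence $\varepsilon\to0$. By (3.2) we may pass to a subsequence with the following property, for all $k$ and $\omega$-almost all $x$. The errors in (5.1), and the differences $K_\varepsilon p-p$ and $K_\varepsilon q-q$, tend to zero almost everywhere and in $L^1$ on the arc $I(x)$. Put
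$$b_\varepsilon(x)=\int_{I(x)}K_\varepsilon e(\Phi_sx)\,ds .$$
By (3.2), $\limsup\int b_\varepsilon\,d\omega\le C\|e\|$.

Let $x\in\Gamma$. On the run following $x$ we have $p=0$ and, crucially, $\gamma^+=0$. So the term containing $\Lambda$ disappears from (5.1) there. Integrating along this run and using the positivity of $K_\varepsilon$, we get for small $s_1>0$
$$|K_\varepsilon p(x)|\le|K_\varepsilon p(\Phi_{s_1}x)|+\int_0^{s_1}|H_k|\,ds+\int_{-s_1}^{s_1}K_\varepsilon(\beta\omega)\,ds+b_\varepsilon(x)+o(1).$$
For almost every small $s_1$, the first term on the right tends to zero. By the second line of (5.1), the third term tends to the jump of $q$ at $x$, which is $\beta(x)$. Letting $s_1\to0$, we obtain
$$\limsup_{\varepsilon\to0}\big(|K_\varepsilon p(x)|-b_\varepsilon(x)\big)\le|g(x)-k| .$$

The same argument applies to $\mathbf 1_-(v-k)$, using the run preceding $x$, on which $\gamma^-=0$. Since $K_\varepsilon1\to1$, it follows that
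$$\limsup_{\varepsilon\to0}\big(|K_\varepsilon v(x)-g(x)|-2b_\varepsilon(x)\big)\le3|g(x)-k| .$$
Let $k\to g(x)$. The functions $K_\varepsilon v-g$ are uniformly bounded and $\omega$ is finite. Dominated convergence therefore gives
$$\limsup\int_\Gamma|K_\varepsilon v-g|\,d\omega\le C\|e\| .$$
The original sequence was arbitrary, so it only remains to let $j\to\infty$. $\square$

We now reduce (2.1) to the boundary. Let $G$ be the Dirichlet Green operator of $\mathcal L$. It maps $L^\infty(\Omega)$ into $C^1(\overline\Omega)$. The bounded solutions of $\mathcal Lu=f$ are the functions $u=Gf+\mathcal Hh$ with $h\in L^\infty(M)$. For such $u$,
$$\ell\cdot Du(x+\varepsilon\nu)\to Ph+\gamma\,\partial_\nu Gf\quad\text{in }H^{-1}(M).$$
Thus (2.1) is the case $\lambda=0$, $F=|\gamma|\,\partial_\nu Gf-\theta\varphi$ of the problem
$$Ph-\lambda\theta h=-\theta F+\rho\,\omega_\Sigma,\qquad J_\varepsilon h\to g\ \text{ in }L^1(\omega_\Gamma).\tag{5.2}$$
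Solutions $(h,\rho)$ of (5.2) are always understood to be bounded.

**Proposition 11.** *Let $c\not\equiv0$, $\lambda\ge0$, $|F|\le(\lambda+c_1)\kappa w$ and $|g|\le\kappa/2$. Then (5.2) has a solution which satisfies (4.3) with $H=\theta(\lambda h-F)$ and $e_\pm=0$, and for which*
$$|h|\le\kappa w,\qquad |h_\pm|\le\kappa,\qquad \rho=h_+-h_- .$$
*If $F\ge0$ and $g\ge0$, then $h\ge0$ and $h_\pm\ge0$.*

*Proof.* Solve (4.1) with $\lambda+\delta$ in place of $\lambda$. By Lemma 8, the solution is bounded in modulus by $\kappa w$, and it is nonnegative when the data are. Letting $\delta\to0$ gives (4.3). The sum of the two equations (4.3) is the equation in (5.2). Lemma 10 gives the Dirichlet condition. $\square$

**Proposition 12.** *If $\lambda$ is large enough, (5.2) has at most one solution.*

*Proof.* Let $(h,\rho)$ solve (5.2) with $F=0$ and $g=0$. The transpose of $P$ is
$$P^*=-\tau-\gamma\Lambda-\mathcal K_0,\qquad \mathcal K_0=\operatorname{div}\tau+\Lambda^*\gamma-\gamma\Lambda .$$
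The operator $\mathcal K_0$ is bounded on $L^2$ by (A) and (C).

Lemmas 9 and 10 use only that $\theta\gamma=|\gamma|$, that $\theta$ is piecewise constant along trajectories, and that $\omega$ is finite. They therefore remain valid when $\tau$ is replaced by $-\tau$, with $\theta$ and $\gamma$ unchanged. This replacement interchanges $\Gamma$ and $\Sigma$.

Apply Lemma 9 in this form, with $\mathcal K=\theta\mathcal K_0$ and an arbitrary $F\in L^2$. Call the resulting functions $m$ and $m^K$. Adding the two equations (4.3), we obtain
$$P^*m^K=\lambda\theta m+\mathcal K_0(m-m^K)-\theta F+\rho^K\omega_\Gamma+e^K,\tag{5.3}$$
where $\rho^K$ is bounded and $\|e^K\|\to0$. Lemma 10, applied to the mollifier $J_\varepsilon^*$, gives
$$\limsup_{\varepsilon\to0}\int_\Sigma|J_\varepsilon^*m^K|\,d\omega\to0\quad\text{as }K\to\infty .\tag{5.4}$$

Test (5.3) with the smooth function $J_\varepsilon h$. By Lemma 6 and (5.2), as $\varepsilon\to0$,
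$$\langle P^*m^K,J_\varepsilon h\rangle=\langle m^K,J_\varepsilon Ph\rangle+o(1)=\lambda\langle m^K,\theta h\rangle+\int_\Sigma\rho\,J^*_\varepsilon m^K\,d\omega+o(1).$$
On the right of (5.3), the term $\int_\Gamma\rho^KJ_\varepsilon h\,d\omega$ tends to zero by the Dirichlet condition for $h$. The term with $e^K$ is bounded by $\|h\|_\infty\|e^K\|$. Let $\varepsilon\to0$ and then $K\to\infty$, using (5.4) and the weak convergence $m^K\to m$. We get
$$\langle\lambda\theta m-\theta F,h\rangle=\lambda\langle m,\theta h\rangle .$$
Thus $\langle\theta F,h\rangle=0$ for every $F\in L^2$. Hence $h=0$, and then $\rho=0$. $\square$

**Proof of Theorem 1.** *The case $c\not\equiv0$.* Let $h$ solve (5.2) with $\lambda=0$ and zero data, and put $\kappa=\|h/w\|_\infty$. For large $\lambda$, the same $h$ solves (5.2) with $F=\lambda h$ and $g=0$. By Proposition 12 it coincides with the solution given by Proposition 11. Since $|F|\le\lambda\kappa w$, this yields
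$$\kappa\le\frac{\lambda}{\lambda+c_1}\,\kappa ,$$
so $h=0$. Therefore every solution of (2.1) is the one given by Proposition 11. This proves (2.2). It also proves positivity, because $f\ge0$ implies $Gf\ge0$ and $\partial_\nu Gf\ge0$.

*The case $c\equiv0$ and $\omega(\Gamma)>0$.* We apply the first case to $\mathcal L+1$. Let $\mathcal Tf$ be the function $u$ solving (2.1) for $\mathcal L+1$ with $\varphi=0$ and $g=0$. The operator $\mathcal T$ is positive on $L^\infty(\Omega)$. A function $u$ solves (2.1) for $\mathcal L$ exactly when
$$u=\mathcal Tu+u_0,\tag{5.5}$$
where $u_0$ is the solution for $\mathcal L+1$ with the given data.

Let $d(x)=\operatorname{dist}(x,M)$, and let $G_1$ be the Green operator of $\mathcal L+1$. Its kernel is bounded below by a positive multiple of $d(x)d(y)$, while $G_11\le Cd$. So there is $\kappa_0>0$ such that, for $f\ge0$,
$$G_1f\ge\kappa_0\Big(\int_\Omega fd\,dx\Big)G_11 .$$
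Both sides vanish on $M$, so the same inequality holds for their normal derivatives. The positivity in Proposition 11 then gives
$$\mathcal Tf\ge\kappa_0\Big(\int_\Omega fd\,dx\Big)\,\mathcal T1\qquad(f\ge0).\tag{5.6}$$

The function $u_1=1-\mathcal T1$ is the solution for $\mathcal L+1$ with $f=0$, $\varphi=0$, $g=1$. It is nonnegative, and it is nonzero because $\omega(\Gamma)>0$. By (5.6), $\mathcal Tu_1\ge\kappa_1\mathcal T1$ for some $\kappa_1\in(0,1)$. Hence
$$\mathcal T^21=\mathcal T1-\mathcal Tu_1\le1-\kappa_1 .$$
Thus $1-\mathcal T$ has the bounded positive inverse $\sum_k\mathcal T^k$. This gives the estimate of $u$ and its positivity. The estimate of $\rho$ follows from the first case, with right-hand side $f+u$. $\square$

## 6. Unique solvability

**Proof of Theorem 2.** If $c\not\equiv0$, existence is Proposition 11. If $c\equiv0$ and $\omega(\Gamma)>0$, it follows from (5.5) and the invertibility of $1-\mathcal T$. In both cases uniqueness follows from Theorem 1.

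Let $c\equiv0$ and $\omega(\Gamma)=0$. Then $\mathcal T1=1$. By (5.6), the operator $f\mapsto\mathcal Tf-\kappa_0\int fd\,dx$ is positive and has norm less than one. So $1-\mathcal T$ is a rank one perturbation of an invertible operator, and it annihilates the constants. Its kernel therefore consists of the constants, and its range has codimension one.

The resulting condition on the data is not void. Indeed, $f=1$ and $\varphi=0$ give $u_0=1$, and $u=\mathcal Tu+1$ is impossible since $\sup\mathcal Tu\ge\inf\mathcal Tu\ge\inf u$ would force $\inf u\ge\inf u+1$. $\square$

**Proof of Corollary 4.** Writing the equation as $(\mathcal L+1)u=f+u$, we may assume $c\not\equiv0$. The boundary value $h$ of $u$ is then a weak limit of solutions $v$ of (4.1) with $\lambda=\delta$. After subtracting $g_0$ and normalizing, we may assume $g_0=0$, $|v|\le1$ and $|F|\le1$.

Fix a small $\eta>0$. Let $d_\eta$ be the distance to the arc $\{\Phi_sx_0:0\le s\le\eta\}$, and put $U=\{d_\eta<r\}$. Here $r\ll\eta$ is so small that $\gamma<0$ in $B_{3r}(\Phi_\eta x_0)$. Since $\gamma\le0$ on the arc, we have $\gamma\le Cr$ in $U$.

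Outside $B_{2r}(\Phi_\eta x_0)$ we have $\tau d_\eta\le Cd_\eta$ almost everywhere in $U$. This is seen by moving a point and its nearest point on the arc along the flow. Smoothing a function of $d_\eta/r$ therefore gives a function $\chi$, $0\le\chi\le1$, such that
$$\chi=0\ \text{ on }\{d_\eta\le r/4\},\qquad \chi=1\ \text{ off }U,\qquad \|\chi\|_{C^2}\le Cr^{-2},\qquad \tau\chi\le C\ \text{ on }\{\gamma\ge0\}.$$
Choose also a smooth $\sigma\ge0$, independent of $r$, with $\tau\sigma\le-1$ and $\sigma\le C\eta$ in $U$. Put
$$W=\|g\|_{L^\infty(\Gamma\cap U)}+\chi+B\sigma,\qquad z=\mathbf 1_+\max(v-W,0).$$
Then $z$ vanishes off $U$ and on $\Gamma$.

Consider a point where $z>0$. By (3.4), $\gamma|\Lambda_\delta W|\le C$ there, provided $r$ is small in terms of $B$ and $\eta$. Moreover, $v-W\le z+\mathbf 1_-$ on $M$, with equality at this point. Using (3.5), we obtain
$$z'\ge\gamma\Lambda_\delta(v-W)+B-C\ge\gamma\Lambda_\delta z+B-C',$$
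where $C'$ does not depend on $B$, $\eta$, $r$ or $\delta$. Take $B=C'+1$.

Where $z=0$, we have $z'=0$ almost everywhere and $\Lambda_\delta z\le0$. So $-z$ satisfies the hypotheses of Lemma 8(a), and $z=0$. Thus
$$v\le\|g\|_{L^\infty(\Gamma\cap U)}+C\eta\quad\text{in }B_{r/4}(x_0)\cap\{\theta=1\}.$$
The backward arc gives the analogous bound on $\{\theta=-1\}$, and both bounds hold for $-v$ as well. Let $\delta\to0$ and then $\eta\to0$. It follows that $h$ has essential limit zero at $x_0$. Hence $u=Gf+\mathcal Hh\to0$ at $x_0$. $\square$

## 7. Parabolic problem

By Proposition 11, Lemma 10 and uniqueness, a bounded solution $u$ of $\mathcal Lu=f$ with boundary value $h$ solves (2.1) if and only if
$$\tau(\mathbf 1_\pm h)+\gamma^\pm\partial_\nu u=\mathbf 1_\pm\varphi\pm h_\pm\,\omega_\Sigma\mp g\,\omega_\Gamma\tag{7.1}$$
for some bounded $h_\pm$. In that case $\rho=h_+-h_-$. The relations (7.1) are linear, do not involve $c$, and are preserved under bounded weak-$*$ convergence of $u$, $h_\pm$ and the data. If $c\not\equiv0$, the positivity in Theorem 1 extends to $h_\pm$.

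**Proof of Theorem 3.** *Existence.* Assume that all data are bounded by one. Divide $(0,T)$ into intervals of equal length $\Delta$, and let $f^i,\varphi^i,g^i$ be the averages of the data over the $i$-th interval. Put $u^0=\psi$. Let $u^i$ solve (2.1) for the operator $\mathcal L+\Delta^{-1}$, with data $f^i+\Delta^{-1}u^{i-1}$, $\varphi^i$, $g^i$.

Let $W\ge0$ solve (2.1) for $\mathcal L+1$ with data $0,-\theta,0$, and put
$$U^i=1+W+i\Delta\,(1+\|W\|_\infty).$$
Then $(\mathcal L+\Delta^{-1})U^i\ge1+\Delta^{-1}U^{i-1}$. The boundary data of $U^i$ are $\varphi=-\theta$ and $g\ge1$. Applying positivity to $U^i\pm u^i$ inductively, we see that $u^i$ and $h^i_\pm$ are bounded independently of $i$ and $\Delta$.

Regard $u^i$ and $h^i_\pm$ as step functions of $t$, and take weak-$*$ limits as $\Delta\to0$. Multiply the equations and (7.1) by the integrals of $\eta$ over the intervals, and sum by parts. The limit $u_\eta$ then satisfies
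$$\mathcal Lu_\eta=f_\eta+\eta(0)\psi+u_{\eta'}$$
together with (7.1) for the data $\varphi_\eta$, $g_\eta$. So we have a solution of (2.3) obeying the required estimate.

*Uniqueness.* Let the data vanish, and fix $T'<T$. Take $\eta=e^{-\lambda t}\chi(t)$, where $\chi=1$ on $[0,T']$ and $\chi(T)=0$. Then $u_\eta$ solves (2.1) for $\mathcal L+\lambda$, with zero boundary data and a right-hand side of size $O(e^{-\lambda T'})$. Comparison with constants gives $\|u_\eta\|_\infty\le Ce^{-\lambda T'}$ for $\lambda\ge1$.

Hence, for every $\zeta\in L^1(\Omega)$, the entire function
$$\lambda\mapsto\int_0^{T'}e^{\lambda(T'-t)}\int_\Omega u\zeta\,dx\,dt$$
is bounded on the real and imaginary axes. It is of exponential type, so it is constant by the Phragmén–Lindelöf theorem. It tends to zero as $\lambda\to-\infty$, so it vanishes identically. Therefore $u=0$ for $t<T'$. Since $T'$ is arbitrary, $u=0$, and then $\rho=0$. $\square$
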